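# Classification of Kerr-Degenerate Shadows and Their Distinct Lensing in Spacetimes without Assumed Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Hsiao, Yuan, and Wan showed that two rotating regular black holes, built from Hayward-like and Bardeen-like areal-radius profiles, cast the Kerr shadow but differ from Kerr in equatorial strong-deflection lensing. We determine all spacetimes in which this shadow degeneracy holds throughout an open region. Suppose that every observer in the region sees the shadow of some subextremal rotating Kerr black hole, with fitted parameters that vary smoothly and nondegenerately. We assume no stationarity, axisymmetry, separability, analyticity, or field equations. We prove that the fitted spin is constant and that the metric is locally conformal to Kerr with $g_{rr}$ multiplied by a function of $r$ and $g_{\theta\theta}$ by a function of $\theta$. Conversely, black holes of this form have Kerr shadows at every distance. Two conformal Killing vectors and a Carter constant for light therefore follow from the shadows alone. A weak flatness condition at infinity reduces the family, up to a conformal factor, to the areal-radius ansatz with an arbitrary profile. Kerr is then its only vacuum member. Finally, an exact Abel inversion recovers the profile from lensing at any off-axis inclination.

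## 1. Introduction

A black hole can have exactly the Kerr shadow without being a Kerr black hole. Hsiao, Yuan, & Wan (2026, hereafter HYW) exhibited two such geometries and separated them by their relativistic images. In this paper we ask how many such geometries there are, and whether lensing separates all of them.

**Principal results.** We say that a region *has Kerr shadows* if each of its observers sees a shadow that is also seen by some off-axis observer of some Kerr black hole with $0<a<m$. The precise definition is in Section 2.2.

1. *Kerr shadows determine the conformal metric up to two functions of one variable.* The fitted spin is the same for all observers, and the metric has the local form (2) below. Conversely, black holes of that form have Kerr shadows (Theorem 1). No symmetry or field equation is assumed.

2. *The areal-radius ansatz is the only asymptotically flat possibility.* Under the flatness condition of Section 4, the metric is locally conformal to the HYW ansatz for some profile $R(\rho)$. If it also solves the vacuum equations, it is locally Kerr (Theorem 2).

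3. *Lensing determines the remaining profile.* At any off-axis inclination, the rays along one vertical half-line of the screen give the profile, by an exact formula, at all radii that they visit (Theorem 3).

**Motivation and background.** Tests of the Kerr hypothesis with the Event Horizon Telescope (EHT Collaboration 2019, 2022) rely on the shadow edge calculated by Bardeen (1973). Its form at finite distance was obtained by Grenzebach, Perlick, & Lämmerzahl (2014). Within a prescribed family of metrics, the edge carries much information. Mars, Paganini, & Oancea (2018) excluded continuous degeneracies, other than scaling, for off-axis Kerr–Newman observers. Hioki (2026) showed that a segment of the Kerr critical curve fixes the spin and inclination.

Less is known when the family is not prescribed. The closest earlier work is that of Lima Junior et al. (2021). They found a necessary and sufficient condition for degeneracy with Schwarzschild in static spherical symmetry. For rotating black holes they assumed the separable form of Benenti & Francaviglia (1979) and gave a sufficient condition for degeneracy with Kerr, as seen by distant observers. Their examples include metrics whose constant-radius hypersurfaces are those of Kerr, and the HYW geometries are of this kind. Within a separable class, Yan, Li, & Yue (2026) showed that the critical curve fixes two radial functions on the visible photon shell. A third radial function enters the demagnification exponent (see also Salehi et al. 2025).

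All of these results start from two Killing vectors and a Carter constant. The theory-independent uniqueness theorem of Baines (2026) likewise takes symmetries as input. Here they are conclusions. To our knowledge, Theorem 1 is the first necessary and sufficient condition for degeneracy with the Kerr shadow that assumes no symmetry.

Section 2 defines the problem and states the classification, which is proved in Section 3. Section 4 treats asymptotically flat and vacuum geometries, and Section 5 treats lensing. Section 6 discusses the limits of the results. The appendices prove that the spin is constant and calculate one Weyl scalar.

### 1.1. The reference geometries

For $0<a<m$, let

$$
y=a\cos\theta,\qquad N=a^2-y^2,\qquad \Sigma=r^2+y^2,\qquad \Delta=r^2-2mr+a^2, \tag{1}
$$

and let $r_\pm$ be the roots of $\Delta$. On $r>r_+$, consider

$$
ds^2=\Omega^2\Big[-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}w(r)^2dr^2+\Sigma\,v(\theta)^2d\theta^2+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big)^2\Big]. \tag{2}
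$$

The functions $w$, $v$, and $\Omega$ are smooth and positive, and $\Omega$ may depend on all four coordinates. Kerr is the case $w=v=\Omega=1$. We write the metric (2) as $\Omega^2\Sigma\,\hat g$, where $\hat g$ has the orthonormal Carter coframe

$$
\hat e^0=\frac{\sqrt\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi),\quad
\hat e^1=\frac{w\,dr}{\sqrt\Delta},\quad
\hat e^2=v\,d\theta,\quad
\hat e^3=\frac{\sin\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big). \tag{3}
$$

When $v=\Omega=1$, define $\rho=\int w\,dr$ and write $r=R(\rho)$, so that $w=1/R'$. Equation (2) is then the HYW ansatz, which is also a subfamily of the Johannsen (2013) metrics. HYW use the two profiles of Calzà, Rinaldi, & Zerbini (2025),

$$
R_H=\rho+\frac{2m\ell^2}{\rho^2},\qquad R_B=\frac{(\rho^2+\ell^2)^{3/2}}{\rho^2}. \tag{4}
$$

On their black-hole branches, both have $R'>0$ outside the horizon.

## 2. Shadows at Finite Distance

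### 2.1. Frame variables and the Kerr shadow edge

Let $k^\mu$ be the components of a future-directed null vector in an orthonormal frame. Given values of $(m,a,r,\theta)$, define the linear forms

$$
U=\sqrt\Delta\,k^0,\quad p=k^1,\quad q=k^2,\quad V=\sqrt N\,k^3,\quad
E=\frac{U+V}{\Sigma},\quad J=\frac{r^2V-y^2U}{\Sigma}. \tag{5}
$$

Then $U=r^2E-J$ and $V=y^2E+J$. By the null condition, the quantity $K=(k^2)^2+(k^3)^2$ satisfies

$$
K=\frac{U^2}{\Delta}-p^2=\frac{V^2}{N}+q^2. \tag{6}
$$

These definitions are algebraic and make sense in any spacetime.

For $\hat g$ in the coframe (3), $E$ is the photon energy and $J=a(L_z-aE)$. Also $p=\sqrt\Delta\,k_r/w$ and $q=k_\theta/v$, where $k_r$ and $k_\theta$ are the canonical momenta. Equation (6) is therefore the separated Hamilton–Jacobi equation, and $K$ is Carter's (1968) constant. The affine parameter $\tau$ of $\hat g$ is the Mino time, and

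$$
\Big(w\frac{dr}{d\tau}\Big)^2=U^2-\Delta K,\qquad \Big(v\frac{d\theta}{d\tau}\Big)^2=K-\frac{V^2}{N}. \tag{7}
$$

We use the following standard description of the Kerr shadow (Grenzebach et al. 2014; Paganini, Ruba, & Oancea 2016). At each exterior point, the rays that approach a spherical photon orbit in the past form a closed curve on the sky. This edge separates the rays that come from infinity from those that come from the horizon, and it depends continuously on the parameters.

A ray on the edge that approaches the orbit of radius $s>r_+$ satisfies

$$
\mathcal F=\partial_s\mathcal F=0,\qquad \mathcal F=(s^2E-J)^2-\Delta_sK,\qquad \Delta_s=s^2-2ms+a^2. \tag{8}
$$

After a positive rescaling of $k$, this gives

$$
E=s-m,\qquad J=-s\,n(s),\qquad K=4s^2\Delta_s,\qquad n(s)=s^2-3ms+2a^2, \tag{9}
$$

and hence $s^2E-J=2s\Delta_s$. Substitution in Eq. (6) yields

$$
p^2=\frac{(r-s)^2Q(s)}{\Delta},\qquad q^2=S(s), \tag{10}
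$$

where

$$
Q=(s+r)^2(s-m)^2-4ms\Delta_s,\qquad S=4s^2\Delta_s-\frac{[y^2(s-m)-s\,n]^2}{N}.
$$

For $0<\theta<\pi$, the parameter $s$ runs along the edge through an interval of positive length. It is a smooth function of $J/E$, because $J/E=j(s)$ with

$$
j(s)=s^2-\frac{2s\Delta_s}{s-m},\qquad j'(s)=-2\,\frac{(s-m)^3+m(m^2-a^2)}{(s-m)^2}<0. \tag{11}
$$

### 2.2. Spacetimes with Kerr shadows

Let $(\mathcal M,g)$ be any smooth, time-oriented, four-dimensional spacetime in which some light rays are designated as dark. For a black hole, these are the rays that do not come from infinity. The shadow at a point is the set of directions of the dark rays through it. We use only that darkness is a property of a whole ray.

A Kerr shadow depends only on $a/m$, $r/m$, and $\theta$. We may therefore treat $m$ as a fixed unit.

**Definition.** A connected open set $\mathcal O\subset\mathcal M$ *has Kerr shadows* if it carries a smooth orthonormal frame $e_\mu$ and smooth functions $a\in(0,m)$, $r>r_+$, and $\theta\in(0,\pi)$ such that:

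- (a) at each $x\in\mathcal O$, the shadow in the frame $e_\mu$ equals the shadow of Kerr with spin $a(x)$, seen in the Carter frame at $(r(x),\theta(x))$;
- (b) $dr\wedge dy\neq0$, where $y=a\cos\theta$.

Condition (a) is the pointwise notion of degeneracy used by Mars et al. (2018), imposed smoothly on a region. The use of Carter frames is no restriction, because a smooth Lorentz transformation can be absorbed in $e_\mu$.

Condition (b) says that the fitted position changes in two independent ways as the observer moves, as it does in Kerr. For constant spin it reads $dr\wedge d\theta\neq0$. It excludes, for example, a fixed dark patch on the sky of Minkowski space.

**Theorem 1.** *If $\mathcal O$ has Kerr shadows, then $a$ is constant. Near each point of $\mathcal O$ there are functions $t$ and $\phi$ such that $(t,r,\theta,\phi)$ are coordinates in which $g$ has the form (2).*

*Conversely, let a metric (2) be defined for all $r>r_+$ and be regular on the axis. Call a ray dark if it does not come from $r=\infty$. Then the off-axis exterior has Kerr shadows.*

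The converse follows from the mechanism already present in Lima Junior et al. (2021) and HYW. By Eqs. (5) and (6), equal Carter-frame directions at equal $(r,\theta)$ give the same $E$, $J$, and $K$ as in Kerr, up to the scale of $k$. They also give the same sign of $dr/d\tau$. In the parameter $\tau'=\int d\tau/w$, the radial motion (7) is exactly that of Kerr. A ray therefore comes from infinity if and only if the corresponding Kerr ray does. The factor $\Omega$ changes neither light rays nor angles.

## 3. From the Shadow Edge to the Metric

We now prove the first part of Theorem 1 for constant $a$. Appendix A shows that $a$ is always constant.

Let $e^\mu$ be the coframe dual to $e_\mu$. Frame indices are lowered with $\eta=\mathrm{diag}(-1,1,1,1)$, and a dot denotes the derivative along an affinely parametrized null geodesic of $g$. The geodesic equation is

$$
\dot k_\mu=k_\sigma\,de^\sigma(e_\mu,k). \tag{12}
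$$

Equations (5) and (6) define $E$, $J$, and $K$ on $\mathcal O$. At this stage there is no reason for them to be conserved. At each point, $\dot E$ and $\dot J$ are quadratic forms in $k$, and $\dot K$ is a cubic form.

### 3.1. Invariance of the edge

The geodesic flow preserves the set of dark null vectors, so it preserves the boundary of that set. Over $\mathcal O$, this boundary is the union of the Kerr edges. A ray that starts on the edge thus stays on it, with a value of $s$ that varies smoothly by Eq. (11).

Differentiate $\mathcal F=0$ along such a ray. The term containing $\dot s$ vanishes because $\partial_s\mathcal F=0$. With $k$ normalized as in Eq. (9), we obtain

$$
\dot K=4s\,(s^2\dot E-\dot J). \tag{13}
$$

The form of $\dot K$ is restricted. By Eq. (12) and the antisymmetry of $de^\sigma$,

$$
\dot K=2\sum_{\mu=2,3}\ \sum_{\nu=0,1}k^\mu k^\nu k_\sigma\,de^\sigma(e_\mu,e_\nu).
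$$

Every term is a linear form times one of $UV$, $Uq$, $pV$, or $pq$. Expand the linear forms in $E,J,p,q$, and eliminate $p^2$ and $q^2$ with Eq. (6). The result is

$$
\dot K=2\Upsilon(k)K+UV\,C_0+pV\,C_1+qU\,C_2+pq\,C_3, \tag{14}
$$

where $\Upsilon$ is a smooth one-form and each $C_i$ is linear in $E$ and $J$.

For a function $f$ homogeneous of degree $h$ in $k$, define the derivation

$$
Df=\dot f-h\,\Upsilon(k)f.
$$

The same elimination of $p^2$ and $q^2$ gives

$$
DE=A_0+pA_1+qA_2+pqA_3,\qquad DJ=B_0+pB_1+qB_2+pqB_3. \tag{15}
$$

Here $A_0$ and $B_0$ are combinations of $E^2$, $EJ$, $J^2$, and $K$. The forms $A_1,A_2,B_1,B_2$ are linear in $E$ and $J$, while $A_3$ and $B_3$ do not depend on $k$. On the edge $2K=4s(s^2E-J)$, so Eq. (13) remains true with dots replaced by $D$.

### 3.2. Conserved quantities

**Lemma 1.** *None of $Q$, $S$, and $QS$ is a square in the field $\mathbb R(s)$.*

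*Proof.* The polynomials $S$ and $QS$ have negative leading coefficients, so they are not squares.

Put $M=(s+r)(s-m)$, and suppose that $Q=\tilde M^2$ with $\tilde M$ a monic quadratic. Then $(M-\tilde M)(M+\tilde M)=4ms\Delta_s$. It follows that

$$
M-\tilde M=2m(s-s_1),\qquad M+\tilde M=2(s-s_2)(s-s_3),
$$

where $\{s_1,s_2,s_3\}=\{0,r_-,r_+\}$. Add these equations and compare the coefficients of $s$. Since $s_1+s_2+s_3=2m$, we get $r=s_1\le r_+$, a contradiction. ∎

By Lemma 1 and Eq. (10), the functions $1,p,q,pq$ on any arc of the edge are linearly independent over $\mathbb R(s)$. Mars et al. (2018) used a similar separation of rational and irrational terms in their study of parameter degeneracies. Equation (13) now splits into four polynomial identities in $s$:

$$
\begin{aligned}
UV\,C_0&=4s(s^2A_0-B_0),&\qquad V\,C_1&=4s(s^2A_1-B_1),\\
U\,C_2&=4s(s^2A_2-B_2),&\qquad C_3&=4s(s^2A_3-B_3).
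\end{aligned} \tag{16}
$$

In these identities, $E$, $J$, and $K$ are the polynomials (9). They hold for all $s$, including values outside the photon shell.

**Lemma 2.** *For every null vector over $\mathcal O$,*

$$
DE=DJ=DK=0. \tag{17}
$$

*Proof.* By condition (b), the set $y\ne0$ is dense, so it suffices to work at one of its points. At $s=0$ we have $J=0$, while $E$, $U$, and $V$ are nonzero. Equation (16) therefore gives $C_i=c_iJ$ for some numbers $c_i$.

Assign $d=3,2,2,1$ to the identities with $i=0,1,2,3$. For large $s$,

$$
J=-s^3\big[1-3m/s+O(s^{-2})\big],\qquad U=-J+O(s),\qquad V=J+O(s).
$$

The left and right sides of identity $i$ are, respectively,

$$
c\,\big(s^{3d}-3dm\,s^{3d-1}\big)+O(s^{3d-2}),\qquad
c'\big(s^{3d}-3(d-1)m\,s^{3d-1}\big)+O(s^{3d-2}).
$$

Here $c=\pm c_i$, and $c'$ is $\pm4$ times the coefficient of $J^{d-1}$ in $A_i$. Since $m\ne0$, equality forces $c=c'=0$. Thus every $C_i$ vanishes, which gives $DK=0$. Moreover $B_i=s^2A_i$, and $A_i$ has no $J^{d-1}$ term.

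For $i=3$, this says $A_3=B_3=0$.

For $i=1,2$, we have $A_i=\alpha E$. The form $B_i$ vanishes at $s=0$, so $B_i=\beta J$. Then

$$
\alpha(s^3-ms^2)=-\beta(s^3-3ms^2+2a^2s), \tag{18}
$$

and the two highest coefficients give $\alpha=\beta=0$.

For $i=0$, write $A_0=\alpha_1E^2+\alpha_2EJ+\alpha_3K/4$. The polynomial $B_0$ vanishes to second order at $s=0$. There $E^2=m^2+O(s)$ and $EJ=2a^2ms+O(s^2)$, while $J^2$ and $K$ are $O(s^2)$. Since $a\ne0$, it follows that $B_0=\beta_1J^2+\beta_2K/4$. Dividing $s^2A_0=B_0$ by $s^2$ gives

$$
\alpha_1E^2+\alpha_2EJ+\alpha_3s^2\Delta_s=\beta_1n^2+\beta_2\Delta_s.
$$

The coefficients of $s^4$ and $s^3$ give $\alpha_2=-2\beta_1$ and $\alpha_3=-\beta_1$. The remaining terms are

$$
\alpha_1(s-m)^2-\beta_2\Delta_s=\beta_1\big[(3m^2+a^2)s^2-8ma^2s+4a^4\big]. \tag{19}
$$

Differentiation at $s=m$ gives $6m(m^2-a^2)\beta_1=0$, so $\beta_1=0$. Evaluation at $s=m$ gives $\beta_2=0$, and then $\alpha_1=0$. ∎

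A condition on the single curve of edge directions has thus fixed the evolution of $E$, $J$, and $K$ in every null direction.

### 3.3. Structure equations

Introduce the linear forms

$$
\Pi_r=2rE-\frac{(r-m)U}{\Delta},\qquad \Pi_y=y\Big(2E+\frac VN\Big).
$$

For $y\neq0$, both are nonzero combinations of $k^0$ and $k^3$. Equations (5) and (17) give

$$
\sqrt\Delta\,Dk^0=\dot r\,\Pi_r,\qquad \sqrt N\,Dk^3=\dot y\,\Pi_y.
$$

The equation $DK=0$ also gives

$$
k^0Dk^0=p\,Dp,\qquad k^3Dk^3=-q\,Dq. \tag{20}
$$

On the circle of null directions with $p=0$, we therefore have $\dot r\,\Pi_r=0$. The form $\Pi_r$ vanishes at no more than two points of that circle. Hence the linear form $\dot r$ vanishes on the whole circle, and so on the hyperplane $p=0$. The same reasoning applies to $\dot y$ on the circle $q=0$, and it extends to $y=0$ by continuity. Thus

$$
dr=r_1e^1,\qquad dy=y_2e^2, \tag{21}
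$$

where the smooth functions $r_1$ and $y_2$ are nonzero by condition (b).

All four components of the null geodesic equation are now known:

$$
Dk^0=\frac{r_1\Pi_r}{\sqrt\Delta}k^1,\quad Dk^1=\frac{r_1\Pi_r}{\sqrt\Delta}k^0,\quad
Dk^2=-\frac{y_2\Pi_y}{\sqrt N}k^3,\quad Dk^3=\frac{y_2\Pi_y}{\sqrt N}k^2. \tag{22}
$$

Define two-forms by $\Xi^1=\Xi^2=0$ and

$$
\begin{aligned}
\Xi^0&=r_1\Big(\frac{r-m}{\Delta}-\frac{2r}{\Sigma}\Big)e^1\wedge e^0+y_2\frac{2y}{\Sigma}\sqrt{\frac\Delta N}\;e^2\wedge e^3,\\
\Xi^3&=r_1\frac{2r}{\Sigma}\sqrt{\frac N\Delta}\;e^1\wedge e^0-y_2\Big(\frac yN+\frac{2y}{\Sigma}\Big)e^2\wedge e^3.
\end{aligned} \tag{23}
$$

They satisfy

$$
k_\sigma\Xi^\sigma=\frac{r_1\Pi_r}{\sqrt\Delta}\,e^1\wedge e^0-\frac{y_2\Pi_y}{\sqrt N}\,e^2\wedge e^3,
$$

so Eq. (22) reads $Dk_\mu=k_\sigma\Xi^\sigma(e_\mu,k)$. Define the remainder $Z^\sigma$ by

$$
de^\sigma=\Xi^\sigma-\Upsilon\wedge e^\sigma+Z^\sigma,\qquad Z_{\sigma\mu\nu}=Z_\sigma(e_\mu,e_\nu). \tag{24}
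$$

Comparison with Eq. (12) shows that $Z_{\sigma\mu\nu}k^\sigma k^\nu=0$ for all null $k$. A quadratic form that vanishes on the null cone is a multiple of $\eta$. Thus, for all vectors $k$,

$$
Z_{\sigma\mu\nu}k^\sigma k^\nu=z_\mu\,\eta(k,k)
$$

with some covector $z_\mu$. Contracting with $k^\mu$ gives $z_\mu=0$. Hence $Z_{\sigma\mu\nu}$ is totally antisymmetric.

Equation (21) implies $e^1\wedge de^1=0$ and $e^2\wedge de^2=0$. By Eq. (24), every component of $Z$ with an index 1 or 2 vanishes. Any three distinct indices include 1 or 2, so $Z=0$.

### 3.4. The normal form

Put $\zeta=e^0/\sqrt\Delta$ and $\chi=e^3/\sqrt N$, and write $d_\Upsilon=d+\Upsilon\wedge$. Equations (21), (23), and (24) become

$$
d_\Upsilon e^1=d_\Upsilon e^2=0,\qquad
d_\Upsilon\chi=-d_\Upsilon\zeta=\frac{2r\,dr\wedge\zeta-2y\,dy\wedge\chi}{\Sigma}. \tag{25}
$$

It follows that each member $\vartheta$ of the coframe

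$$
e^1,\qquad e^2,\qquad \zeta+\chi,\qquad r^2\zeta-y^2\chi
$$

satisfies $d_\Upsilon\vartheta=0$. Applying $d$ gives $d\Upsilon\wedge\vartheta=0$ for all four members, and therefore $d\Upsilon=0$.

Locally $\Upsilon=-d\log\Phi$ for a positive function $\Phi$, and each $\vartheta/\Phi$ is closed. We can thus define $\phi$ and $t$ by

$$
\frac{\zeta+\chi}{\Phi}=\frac{d\phi}{a},\qquad \frac{r^2\zeta-y^2\chi}{\Phi}=dt-a\,d\phi. \tag{26}
$$

Solving for $\zeta$ and $\chi$ gives $e^0=\Phi\hat e^0$ and $e^3=\Phi\hat e^3$, with the forms of Eq. (3). The differentials of $t,r,\theta,\phi$ are independent, so these functions are local coordinates.

The closed form $e^1/\Phi$ is a nonzero multiple of $dr$, so its coefficient depends locally only on $r$. Hence $e^1=\pm\Phi\,w(r)\,dr/\sqrt\Delta$ with $w>0$. In the same way, $e^2=\pm\Phi\,v(\theta)\,d\theta$. Therefore $g=\Phi^2\hat g$, which is Eq. (2) with $\Omega=\Phi/\sqrt\Sigma$. Together with Appendix A, this proves Theorem 1. ∎

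In particular, $\partial_t$ and $\partial_\phi$ are commuting conformal Killing vectors of $g$, and its null Hamilton–Jacobi equation separates.

## 4. Asymptotically Flat and Vacuum Geometries

Suppose that $\mathcal O$ has Kerr shadows and that $(r,\theta)$ maps it onto $(r_*,\infty)\times(0,\pi)$ with connected level sets. We call $\mathcal O$ *flat at infinity* if

$$
\frac{|dr|_g}{r\,|d\theta|_g}\longrightarrow1\qquad\text{as }r\to\infty\text{ at each fixed }\theta. \tag{27}
$$

This conformally invariant condition holds whenever the fitted $r$ and $\theta$ become ordinary polar coordinates of flat space at large distance. It imposes no decay rate.

**Theorem 2.** *Let $\mathcal O$ have Kerr shadows and be flat at infinity.*

*(i) There is a single profile $R(\rho)$, with $R'>0$ and $R'\to1$, such that $g$ is everywhere locally conformal to the HYW ansatz with that profile.*

*(ii) If $g$ also satisfies $\mathrm{Ric}=\Lambda g$, then $\Lambda=0$ and $g$ is locally isometric to a Kerr metric with the fitted value of $a/m$.*

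*Proof.* (i) In each chart of Theorem 1,

$$
\frac{|dr|_g}{\sqrt\Delta\,|d\theta|_g}=\frac{v(\theta)}{w(r)}.
$$

The left side is defined on all of $\mathcal O$ and is constant on the connected level sets. It is therefore a function on the rectangle $(r_*,\infty)\times(0,\pi)$. Its logarithm has zero mixed derivative, so it factors globally as $v_0(\theta)/w_0(r)$.

Equation (27) forces $v_0$ to be constant. We normalize $v_0=1$, and then $w_0\to1$. In each chart, $(w,v)=c\,(w_0,1)$ for a constant $c$. Replacing $(t,\phi,\Omega)$ by $(t/c,\phi/c,c\Omega)$ removes this constant. Section 1.1 then gives the profile.

(ii) Appendix B shows that $\hat g$ has a shear-free null geodesic congruence. In a null tetrad adapted to it,

$$
\Psi_1=-\frac{ia\sin\theta}{2\sqrt2\,\Sigma^2}\Big\{y^2\big[(RR')'-1\big]+R^2\big[(RR')'+1-2R'^2\big]\Big\}. \tag{28}
$$

Being null, geodesic, and shear-free is conformally invariant, and so is the vanishing of $\Psi_1$. The Goldberg–Sachs theorem states that such a congruence in a spacetime with $\mathrm{Ric}=\Lambda g$ has $\Psi_0=\Psi_1=0$ (Goldberg & Sachs 1962; Stephani et al. 2003). Both square brackets in Eq. (28) must therefore vanish. This gives $R'=1$, so $g=\Omega^2g_{\rm Kerr}$.

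The last step is a classical fact about conformally related Einstein metrics (Brinkmann 1925). Both metrics have divergence-free Weyl tensors, so the conformal transformation law of that divergence gives $C_{\alpha\beta\gamma}{}^{\delta}\partial_\delta\Omega=0$. In four dimensions,

$$
C^{\alpha\beta\gamma\mu}C_{\alpha\beta\gamma\nu}=\tfrac14\,\delta^\mu_\nu\,C^{\alpha\beta\gamma\delta}C_{\alpha\beta\gamma\delta}.
$$

The scalar on the right is nonzero on a dense subset of Kerr. Hence $d\Omega=0$, and $g$ is locally Kerr with parameters $(\Omega m,\Omega a)$. ∎

## 5. Lensing at Arbitrary Inclination

We now consider the metrics (2) with $v=1$ and $w-1=O(r^{-\epsilon})$ for some $\epsilon>0$. HYW found that the leading equatorial strong-deflection coefficient is the Kerr value multiplied by $w$ at the photon orbit. Photon-ring exponents similarly measure $w$ on the photon shell (Salehi et al. 2025; Yan et al. 2026). The exact rays also determine $w$ away from the shell.

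Place an observer at infinity at inclination $0<\theta_o<\pi$, and set $E=1$. The ray with Bardeen screen coordinates $(X,Y)$ has

$$
J=-a(X\sin\theta_o+a),\qquad K=Y^2+(X+a\sin\theta_o)^2. \tag{29}
$$

Choose a point $(X,Y_c)$ of the shadow edge with $Y_c>0$, and let $s$ be its spherical-orbit radius. Along the half-line $Y>Y_c$, the constant $J=j(s)$ is fixed and $K$ increases.

Define $\mathcal K(r)=(r^2-J)^2/\Delta$. Equation (11) gives

$$
\mathcal K'(r)=\frac{2(r^2-J)(r-m)\,[j(s)-j(r)]}{\Delta^2}>0\qquad(r>s).
$$

Each ray on the half-line has $K>\mathcal K(s)$, so it turns at the unique $r_0>s$ with $\mathcal K(r_0)=K$. By Eq. (7), its total Mino time is

$$
\mathcal T(K)=2\int_{r_0}^\infty\frac{w(r)\,dr}{\sqrt\Delta\,\sqrt{\mathcal K(r)-K}}. \tag{30}
$$

This quantity can be read from the lensing data. The polar equation in (7) does not contain $w$, and it gives

$$
\mathcal T=\int\frac{|d\theta|}{\sqrt{K-V^2/N}}
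$$

along the ray. The integral is fixed by the screen position, the polar angle of the distant source, and the number of polar turning points.

**Theorem 3.** *Let $\mathcal T_{\rm Kerr}$ be the integral (30) with $w=1$. For every $r>s$,*

$$
w(r)=1-\frac{\sqrt\Delta}{2\pi}\,\frac{d}{dr}\int_{\mathcal K(r)}^\infty\frac{\mathcal T(K)-\mathcal T_{\rm Kerr}(K)}{\sqrt{K-\mathcal K(r)}}\,dK. \tag{31}
$$

*Two such geometries with the same $(m,a)$ therefore have the same lensing data on the half-line if and only if their functions $w$ agree on $r>s$.*

*Proof.* Insert Eq. (30) into the integral in Eq. (31). The function $|w-1|/\sqrt\Delta$ is integrable on $(r,\infty)$, so Fubini's theorem applies. The integral of $[(K-K_1)(K_2-K)]^{-1/2}$ from $K_1$ to $K_2$ equals $\pi$. The integral in Eq. (31) is thus

$$
2\pi\int_r^\infty\frac{w(r')-1}{\sqrt{\Delta(r')}}\,dr',
$$

and differentiation gives the formula. Conversely, these rays never leave $r>s$, so their paths depend only on $w$ there. ∎

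This is the Abel inversion familiar from central-force scattering (Firsov 1953), which Ghosh & Debnath (2026) applied to static spherical metrics. It remains exact with rotation because $J$ is constant along a vertical line of the screen.

For an equatorial observer, $s$ can be taken arbitrarily close to the prograde photon radius $r_{\rm ph}^{\rm pro}$. Kerr lensing for that one observer therefore forces the metric to be conformally Kerr on $r>r_{\rm ph}^{\rm pro}$.

The profiles (4) have $0<R'<1$ in the exterior for $\ell>0$. Every ray in Eq. (30) therefore has a strictly longer Mino time than in Kerr. At large radius,

$$
w_H-1\sim\frac{4m\ell_H^2}{r^3},\qquad w_B-1\sim\frac{3\ell_B^2}{2r^2}.
$$

By Theorem 3, the two models have different lensing at every off-axis inclination, even if the positive lengths $\ell_H$ and $\ell_B$ are adjusted independently. This extends the HYW comparison, which was made at equal $\ell$ in the equatorial strong-deflection approximation.

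## 6. Discussion and Conclusions

We have classified the spacetimes that show Kerr shadows to all observers in an open region. The proof uses one physical fact: a light ray on the shadow edge of one observer is on the shadow edge of every observer it passes. For the Kerr edge, this forces the analogues of energy, angular momentum, and Carter's constant to be conserved after a conformal rescaling. It also forces all observers to infer the same spin.

The degeneracy found by HYW is therefore, up to the choice of profile and a conformal factor, the only one that is flat at infinity. The conformal factor is invisible to the paths of light rays. The profile is invisible to shadows, but lensing determines it wherever the scattered rays reach. The vacuum equations remove both freedoms.

The results have several limits. The classification is local and does not fix global identifications of $t$ and $\phi$. The region may be small and distant, but the conclusion holds only in that region. Agreement only for observers at infinity is a weaker condition, which we have not classified.

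Rotation is essential. At $a=0$ the edge is a circle, and spherical symmetry alone produces circular edges, even in time-dependent spacetimes. The extremal case remains open, since the argument following Eq. (19) uses $a\ne m$.

Finally, the theorems concern exact geometric shadows. Their use with observations would require a stability estimate for approximately Kerr shadows, together with a model of the emission.

## Appendix A. Constancy of the Spin

Set $m=1$, and let $b=a^2\in(0,1)$ be a function on $\mathcal O$. We show that $db=0$. By continuity, it suffices to work where $y\neq0$.

**First-order conditions.** Write $\dot b=b_0+b_1p+b_2q$, where $b_0$ is linear in $E$ and $J$. Equations (14) and (15) are unchanged, while Eq. (13) becomes

$$
DK=4s\,(s^2DE-DJ-s\,\dot b). \tag{A1}
$$

In Eq. (16), $B_i$ is thus replaced by $B_i+sb_i$ for $i=0,1,2$. The new terms affect neither the values at $s=0$ nor the two highest coefficients. As in Lemma 2, we get $DK=0$, $A_3=B_3=0$, and no $J^{d-1}$ term in $A_i$. Equation (18) acquires only a term linear in $s$, so $A_i=B_i=b_i=0$ for $i=1,2$.

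The remaining identity is $s^2A_0-B_0=sb_0$. Its homogeneous version has only the zero solution, by the last part of the proof of Lemma 2. Its solutions are therefore determined by $b_0$ and form a space of dimension at most two. Substitution of Eq. (9) verifies the two independent solutions in

$$
\begin{aligned}
DE&=-3\lambda E^2+\lambda'\big(3bE^2-2EJ-\tfrac14K\big),\\
DJ&=\lambda(EJ-K)+\lambda'\big(J^2+\tfrac14(8b-9)K\big),\\
\dot b&=2\lambda(bE-J)+6\lambda'(b-1)J.
\end{aligned} \tag{A2}
$$

The coefficients $\lambda$ and $\lambda'$ are smooth functions, since $db$ determines them.

Differentiating Eq. (5) now gives

$$
\begin{aligned}
\sqrt\Delta\,Dk^0&=r^2DE-DJ-\frac{U\dot b}{2\Delta}+\dot r\,\Pi_r,\\
\sqrt N\,Dk^3&=y^2DE+DJ-\frac{V\dot b}{2N}+\dot y\,\Pi_y.
\end{aligned} \tag{A3}
$$

By Eq. (20), the second expression vanishes when $q=0$, that is, when $K=V^2/N$. Its part even in $p$ is then a polynomial in $(E,J)$ that vanishes on an open set, and hence identically. Evaluate it at $E=1$ and $J=y^2-2b$, where $V=-2N$, $K=4N$, and $\Pi_y=0$. The result is $3\lambda'(b+y^2)$, so $\lambda'=0$.

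Equation (A3) reduces to

$$
\sqrt\Delta\,Dk^0=(\dot r-2\lambda rE)\,\Pi_r-\lambda p^2,\qquad
\sqrt N\,Dk^3=(\dot y-2\lambda yE)\,\Pi_y-\lambda q^2.
$$

The argument that led to Eq. (21) now gives

$$
\dot r=2\lambda rE+r_1p,\qquad \dot y=2\lambda yE+y_2q. \tag{A4}
$$

Condition (b) implies $(r_1,y_2)\ne(0,0)$.

Equation (22) holds with $r_1\Pi_r$ replaced by $r_1\Pi_r-\lambda p$, and $y_2\Pi_y$ replaced by $y_2\Pi_y-\lambda q$. Consequently Eq. (24) holds with $Z$ totally antisymmetric, with $\Xi^0$ and $\Xi^3$ as in Eq. (23), and with

$$
\Xi^1=-\frac{\lambda}{\sqrt\Delta}\,e^1\wedge e^0,\qquad \Xi^2=\frac{\lambda}{\sqrt N}\,e^2\wedge e^3.
$$

**Integrability.** Suppose that $\lambda\ne0$ on an open set. Put $f=2\lambda/\Sigma$ and

$$
\mathsf U=\sqrt\Delta\,e^0,\quad \mathsf V=\sqrt N\,e^3,\quad \mathsf H=\mathsf U+\mathsf V,\quad \mathsf W=(b+y^2)\mathsf U+(b-r^2)\mathsf V.
$$

Equations (A2) and (A4) say that

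$$
db=f\,\mathsf W,\qquad \frac{dr}{r}=f\,\mathsf H+\frac{r_1}{r}e^1,\qquad \frac{dy}{y}=f\,\mathsf H+\frac{y_2}{y}e^2. \tag{A5}
$$

These three forms are independent, because $\mathsf W\wedge\mathsf H=\Sigma\,\mathsf U\wedge\mathsf V\ne0$ and $(r_1,y_2)\neq(0,0)$. Thus $(r,y,b)$ ranges over an open subset of $\mathbb R^3$.

For a two-form $\omega$ and $i=1,2$, write

$$
\langle\omega\rangle_i=\omega(e_i,e_0)\,e^0+\omega(e_i,e_3)\,e^3.
$$

Let $\mathsf X$ be any combination of $\mathsf U$ and $\mathsf V$ whose coefficients are functions of $(r,y,b)$. Equations (23) and (24) give

$$
\begin{aligned}
\langle d(f\mathsf X)\rangle_1&=f\,\big[r_1\partial_r\mathsf X+(\mu_1+\kappa_1\star)\mathsf X\big],\\
\langle d(f\mathsf X)\rangle_2&=f\,\big[y_2\partial_y\mathsf X+(\mu_2+\kappa_2\star)\mathsf X\big].
\end{aligned} \tag{A6}
$$

Here $\mu_i=e_i(\log|f|)-\Upsilon(e_i)$ and $\kappa_i=-Z_{0i3}/\sqrt{\Delta N}$ do not depend on $\mathsf X$. The linear map $\star$ is defined by $\star\mathsf U=\Delta\mathsf V$ and $\star\mathsf V=N\mathsf U$. The operators $\partial_r$ and $\partial_y$ differentiate coefficients in the usual way and act on the basis by

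$$
\partial_r\mathsf U=\Big(\frac{2(r-1)}{\Delta}-\frac{2r}{\Sigma}\Big)\mathsf U,\quad
\partial_r\mathsf V=\frac{2rN}{\Sigma\Delta}\mathsf U,\quad
\partial_y\mathsf U=\frac{2y\Delta}{\Sigma N}\mathsf V,\quad
\partial_y\mathsf V=-\Big(\frac{2y}{N}+\frac{2y}{\Sigma}\Big)\mathsf V.
$$

The forms $\mathsf W$ and $\star\mathsf W$ are independent wherever $(b+y^2)^2\Delta\neq(b-r^2)^2N$. We restrict to this dense open set. The equation $d(f\mathsf W)=0$ then determines $(\mu_1,\kappa_1)$ and $(\mu_2,\kappa_2)$ as $r_1$ and $y_2$, respectively, times rational functions of $(r,y,b)$. Substitution in Eq. (A6) gives

$$
\langle d(f\mathsf H)\rangle_1=fr_1\mathsf F,\qquad \langle d(f\mathsf H)\rangle_2=fy_2\mathsf G,
$$

where $\mathsf F$ and $\mathsf G$ have rational coefficients in the basis $(\mathsf U,\mathsf V)$.

The last two forms in Eq. (A5) are closed, so

$$
fr_1\mathsf F+\frac{y_2}{y}\langle de^2\rangle_1=0,\qquad fy_2\mathsf G+\frac{r_1}{r}\langle de^1\rangle_2=0.
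$$

Only $Z$ contributes to these two brackets, and its antisymmetry gives $\langle de^2\rangle_1=-\langle de^1\rangle_2$. Therefore

$$
\frac{r_1^2}{r}\,\mathsf F+\frac{y_2^2}{y}\,\mathsf G=0. \tag{A7}
$$

The rational function $\det(\mathsf F,\mathsf G)$ thus vanishes on an open set, and hence identically.

We may test this identity at any point where it is regular, whether or not that point is physical. At $b=r^2$ we have $\mathsf W=\Sigma\,\mathsf U$ and $\Delta=2r(r-1)$, so

$$
(\mu_1,\kappa_1)=r_1\Big(\frac{2r}{\Sigma}-\frac1r,\ \frac{2r}{\Sigma\Delta}\Big),\qquad
(\mu_2,\kappa_2)=-y_2\Big(\frac{2y}{\Sigma},\ \frac{2y}{\Sigma N}\Big).
$$

It follows that

$$
\mathsf F=\frac{4rN}{\Sigma\Delta}\mathsf U+\Big(\frac{4r}{\Sigma}-\frac1r\Big)\mathsf V,\qquad
\mathsf G=-\frac{4y}{\Sigma}\mathsf U-\Big(\frac{2y}{N}+\frac{4y}{\Sigma}\Big)\mathsf V.
$$

At $(r,y,b)=(2,1,4)$, their components are $(6/5,\,11/10)$ and $(-4/5,\,-22/15)$. The determinant is $-22/25\neq0$, a contradiction. Hence $\lambda=0$, and Eq. (A2) gives $db=0$. ∎

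## Appendix B. The Weyl Scalar $\Psi_1$

Take $v=1$ and $r=R(\rho)$, and put

$$
\mathcal U=(R^2+a^2)\partial_t+a\,\partial_\phi,\qquad \mathcal V=a\sin\theta\,\partial_t+\csc\theta\,\partial_\phi.
$$

Then $\Sigma\,\partial_t=\mathcal U-a\sin\theta\,\mathcal V$. A null tetrad for $\hat g$ is

$$
\mathbf l=\partial_\rho+\frac{\mathcal U}{\Delta},\qquad \mathbf n=\frac{\mathcal U-\Delta\partial_\rho}{2},\qquad \mathbf m=\frac{\partial_\theta+i\mathcal V}{\sqrt2}.
$$

We use the spin coefficients of Newman & Penrose (1962), writing $\varrho$ for their $\rho$. The overall sign of the metric does not affect the vanishing of $\Psi_1$.

The coefficients of $\mathbf l$ and $\mathbf n$ depend only on $\rho$, and those of $\mathbf m$ only on $\theta$. Hence $[\mathbf l,\mathbf m]=[\mathbf n,\mathbf m]=0$, and the Newman–Penrose commutator relations give

$$
\kappa=\sigma=0,\qquad \tau=\bar\pi=\bar\alpha+\beta,\qquad \epsilon-\bar\epsilon=-\bar\varrho=\varrho. \tag{B1}
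$$

In particular, $\mathbf l$ is geodesic and shear-free. The other two commutators are

$$
[\mathbf n,\mathbf l]=-2RR'\,\partial_t+\tfrac12(\partial_\rho\Delta)\,\mathbf l,\qquad
[\bar{\mathbf m},\mathbf m]=2iy\,\partial_t-i\cot\theta\,\mathcal V.
$$

The coefficient of $\bar{\mathbf m}$ in the first is $-(\tau+\bar\pi)$. The coefficient of $\mathbf n$ in the second is $\bar\varrho-\varrho$. Thus

$$
\tau=-\frac{ia\sin\theta\,RR'}{\sqrt2\,\Sigma},\qquad \varrho=-\frac{iy}{\Sigma}. \tag{B2}
$$

With Eq. (B1), the Newman–Penrose equations (4.2c) and (4.2k) reduce to

$$
\mathbf l(\tau)=3\varrho\tau+\Psi_1+\Phi_{01},\qquad \mathbf m(\varrho)=3\varrho\tau-\Psi_1+\Phi_{01}.
$$

Subtracting them gives

$$
2\Psi_1=-\frac{ia\sin\theta}{\sqrt2}\Big[\partial_\rho\Big(\frac{RR'}{\Sigma}\Big)+\partial_y\Big(\frac{y}{\Sigma}\Big)\Big].
$$

Expanding the derivatives gives Eq. (28).
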